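\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exa}[thm]{Example}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\mc}{\mathbb{C}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[A criterion for strict positivity of direct images]
{A minimum formula for the curvature of direct images and a criterion for strict Nakano positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the curvature of the direct image of a Hermitian vector bundle over a $C^2$ family of bounded pseudoconvex domains as the minimum of an energy. For a pseudoconvex family and a Nakano semi-positive bundle, this gives a necessary and sufficient condition for strict Nakano positivity, with no symmetry assumption. In particular, one strictly pseudoconvex boundary point is enough. We also show that strict positivity does not imply strict pseudoconvexity, prove a quantitative converse that does hold, and find the null directions in the matrix-valued Pr\'ekopa theorem for $C^2$ convex families.
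\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The curvature of a direct image bundle records both the curvature of the original bundle and the shape of the family. For a product family, Berndtsson \cite{Ber09} showed that a strictly plurisubharmonic weight gives a strictly Nakano positive direct image. Deng, Hu, Jiang and Qin \cite[Theorems 1.4--1.6]{DHJQ}, extending \cite{DHQ}, showed that strictness can come from the boundary instead. They proved that a Nakano semi-positive bundle has strictly Nakano positive direct images over a strictly pseudoconvex family of circular or Reinhardt domains, and over a strictly convex family in real space. Qin \cite[Theorem 1.5]{Qin} removed the symmetry assumption for strictly pseudoconvex families with $C^4$ boundary. These results assume strictness at every boundary point. In this paper we allow all pseudoconvex families with $C^2$ boundary, and determine exactly when the direct image is strictly positive.

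The setting is as follows. Let $\Omega=\{\rho<0\}\subset U\times\mc_z^m$ be a family of bounded domains with $C^2$ boundary over a domain $U\subset\mc_t^n$ (see Definition \ref{def:family}). Let $F$ be the trivial bundle of rank $r$, with a $C^2$ Hermitian metric $h$ defined near $\overline\Omega$. The direct image $E$ has as its fiber $E_t$ the Bergman space of $F$ on $\Omega_t$. Fix $t_0\in U$ and put $D:=\Omega_{t_0}$. Let $\cA$ be the space of tuples $u=(u_1,\dots,u_n)$ of $\mc^r$-valued functions that are holomorphic on $D$ and have $C^2$ extensions to a neighborhood of $\overline D$. The curvature of $E$ at $t_0$ is the Hermitian form
$$\Theta(u)=\sum_{j,l}(\Theta^E_{jl}u_j,u_l),\qquad u\in\cA,$$
of Definition \ref{def:curv}. As in \cite{Qin}, $E$ is called strictly Nakano positive at $t_0$ if $\Theta(u)>0$ for all $u\ne0$.

The idea is to complete $u$ to an $F$-valued vector field tangent to $\partial\Omega$, and to optimize over all completions. Let $A,B$ run over all $n+m$ coordinates. For $w=(w_A)=(u_1,\dots,u_n,\gamma_1,\dots,\gamma_m)$ with entries in $\mc^r$, set
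\begin{gather*}
\partial\rho(w):=\sum_A\rho_Aw_A,\qquad L_\rho(w):=\sum_{A,B}\rho_{A\bar B}\,h(w_A,w_B),\\
\Theta^F(w):=\sum_{A,B}h(\Theta^F_{AB}w_A,w_B).
\end{gather*}
We call $w=(u,\gamma)$ a \emph{lift} of $u\in\cA$ if
$$\gamma_p,\qquad \frac{\partial\gamma_p}{\partial\bar z_q},\qquad \sum_p\frac{\partial\gamma_p}{\partial z_p},\qquad \frac{\partial\rho(w)}{\rho}$$
all belong to $L^2(D)$. For $\gamma\in C^1(\overline D)$ this just says that $\partial\rho(w)=0$ on $\partial D$. Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$, and put
$$\cB(w):=\lim_{\eps\to0+}\frac1\eps\int_D\chi'(-\rho/\eps)L_\rho(w)\,d\lambda .$$
If $w$ is continuous on $\overline D$, then $\cB(w)=\int_{\partial D}L_\rho(w)\,d\sigma$, where $d\sigma:=dS/|d_z\rho|$.

\begin{thm}\label{thm:formula}
Assume that $D$ is pseudoconvex, and let $u\in\cA$. Then $\cB(w)$ exists for every lift $w=(u,\gamma)$ of $u$, and
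\begin{equation}\label{eq:formula}
\Theta(u)=\min_{w}\Big\{\int_D\Theta^F(w)\,d\lambda+\cB(w)+\sum_{p,q}\Big\|\frac{\partial\gamma_p}{\partial\bar z_q}\Big\|^2\Big\}.
\end{equation}
The minimum is taken over all lifts of $u$, and exactly one lift attains it.
\end{thm}

No sign condition on $F$ or on the Levi form of $\Omega$ is needed here. Curvature formulas with a boundary term are due to Wang \cite{Wang17} and Qin \cite{Qin} for strictly pseudoconvex fibers. Upadrashta \cite{Upa} treated line bundles and smooth weakly pseudoconvex fibers, and obtained semi-positivity under further hypotheses, which include regularity of the $\dbar$-Neumann operator. We avoid such hypotheses by admitting lifts that are only square integrable.

The minimizing lift is the analogue of the representative chosen by Berndtsson for compact fibers \cite[Lemma 2.1]{Ber11}, and his proof of Griffiths' formula in \cite[\S3]{Ber11} is a minimization over representatives. In real variables, a variational formula of this type for marginals is due to Ball, Barthe and Naor \cite{BBN}.

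Our main result follows from \eqref{eq:formula}. For $z\in\partial D$, let
$$\kappa(z):=\inf\{L_\rho(\xi,\zeta)\,|\ (\xi,\zeta)\in\mc^n\times\mc^m,\ |\xi|=1,\ \partial\rho(\xi,\zeta)=0\},$$
where $L_\rho$ is now the ordinary Levi form at $(t_0,z)$.

\begin{thm}\label{thm:main}
Assume that $\Omega$ is pseudoconvex along $\partial D$ and that $F$ is Nakano semi-positive at the points of $\{t_0\}\times D$. Then
\begin{equation}\label{eq:lower}
\Theta(u)\ge\int_{\partial D}\kappa|u|^2d\sigma\ge0,\qquad u\in\cA .
\end{equation}
Moreover, $\Theta(u)=0$ if and only if $u$ has a holomorphic lift $w$ with $\cB(w)=0$ and $\Theta^F(w)=0$ on $D$.

In particular, $E$ is strictly Nakano positive at $t_0$ if $\Omega$ is strictly pseudoconvex at one point of $\partial D$, or if $F$ is strictly Nakano positive at one point of $D$.
\end{thm}

For compact fibers and relatively ample line bundles, the link between degenerate curvature and holomorphic vector fields was found by Berndtsson \cite{Ber11}.

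For the bundles studied in \cite{DHJQ}, the criterion becomes finite dimensional. By the \emph{circular case} we mean that the fibers are circular domains containing $0$ and $h$ is $\mathbb S^1$-invariant in $z$. Then $E^k$ is the bundle with fiber $\mathrm P^k\otimes\mc^r$ and the $L^2$ metric, where $\mathrm P^k$ is the space of homogeneous polynomials of degree $k$. By the \emph{Reinhardt case} we mean that the fibers are Reinhardt domains and $h$ is $\mathbb T^m$-invariant in $z$. Then $E^\beta$, for $\beta\in\mathbb N^m$, has fiber $z^\beta\mc^r$. Consider the conditions
\begin{equation}\label{eq:null}
\partial\rho(w)=0\ \text{ and }\ L_\rho(w)=0\ \text{ on }\partial D,\qquad \Theta^F(w)=0\ \text{ on }D.
\end{equation}

\begin{thm}\label{thm:circular}
Keep the assumptions of Theorem \ref{thm:main}. In the two cases above, the Nakano forms of $E^k$ and $E^\beta$ at $t_0$ are restrictions of $\Theta$, and their null spaces are as follows.
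\begin{itemize}
\item[(1)] In the circular case, $w\mapsto u$ is an isomorphism from the space of solutions of \eqref{eq:null} with
$$u_j\in\mathrm P^k\otimes\mc^r,\qquad\gamma_p\in\mathrm P^{k+1}\otimes\mc^r$$
onto the null space for $E^k$.
\item[(2)] In the Reinhardt case, $w\mapsto z^\beta a$ is an isomorphism from the space of solutions of \eqref{eq:null} of the form
$$w=(a_1,\dots,a_n,c_1z_1,\dots,c_mz_m),\qquad a_j,c_p\in\mc^r,$$
onto the null space for $E^\beta$.
\end{itemize}
Thus each of these bundles is strictly Nakano positive at $t_0$ if and only if \eqref{eq:null} has no nonzero solution of the stated form.
\end{thm}

In the Reinhardt case the answer does not depend on $\beta$. In the circular case, multiplying a solution by $z_1$ shows that if $E^k$ degenerates, then so does $E^{k+1}$. Every $k$ occurs as the first degenerate degree (Example \ref{ex:threshold}).

Next we turn to the converse. Deng, Hu and Qin \cite[\S1]{DHQ} conjectured that, in some appropriate form, strict positivity of the direct images implies strict pseudoconvexity of the family. The literal statement is false. In Example \ref{ex:ball} the fibers are ellipsoids and all $E^k$ are strictly Nakano positive, uniformly in $k$, but $\partial\Omega$ has no strictly pseudoconvex point. Nor can the curvature detect strict pseudoconvexity of the fibers (Remark \ref{rem:dilation}). The following form of the converse is true. It also shows that the constant given by \eqref{eq:lower} is optimal.

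\begin{thm}\label{thm:converse}
Assume that $D$ is strictly pseudoconvex and that $F$ is Nakano semi-positive at the points of $\{t_0\}\times D$. We do not assume that $\Omega$ is pseudoconvex.
\begin{itemize}
\item[(1)] We have
$$\inf_{0\neq u\in\cA}\frac{\Theta(u)}{\int_{\partial D}|u|^2d\sigma}=\min_{\partial D}\kappa .$$
\item[(2)] In the circular case, let $\lambda_k$ be the least eigenvalue of the Nakano form of $E^k$ at $t_0$. Then $R\rho:=\sum_pz_p\rho_p$ is positive on $\partial D$, and
$$\lim_{k\to\infty}\frac{\lambda_k}{k}=\min_{\partial D}\frac{\kappa}{R\rho}.$$
\end{itemize}
Each of these numbers is positive if and only if $\Omega$ is strictly pseudoconvex at every point of $\partial D$.
\end{thm}

For the flat line bundle and smooth boundary, part (2) is close to what Berndtsson's formula \cite[Theorem 1.2]{Ber11} gives on $\mathbb P^{m-1}$. A converse of a different kind, for semi-positivity, is proved by Xu and Yang \cite{XY}.

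For circular families, the last assertion of Theorem \ref{thm:main} needs no global regularity of the boundary. The metric of $E^k$ may then fail to be differentiable, so we express positivity by approximation.

\begin{thm}\label{thm:rough}
Let $\Omega\subset U\times\mc^m$ be any bounded pseudoconvex domain whose fibers $\Omega_t$ $(t\in U)$ are circular domains containing $0$. Let $h$ be an $\mathbb S^1$-invariant $C^2$ metric near $\overline\Omega$ that is Nakano semi-positive on $\Omega$. Assume one of the following:
\begin{itemize}
\item[(1)] $h$ is strictly Nakano positive at some point of $\Omega$ over $t_0$;
\item[(2)] $\partial\Omega$ is $C^2$ and strictly pseudoconvex near some boundary point over $t_0$.
\end{itemize}
Then for each $k$ there are $c>0$ and a neighborhood of $t_0$ on which the metric of $E^k$ is an increasing limit of $C^2$ metrics whose Nakano forms have all eigenvalues at least $c$.
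\end{thm}

For line bundles, positivity coming from the weight was proved in \cite{DHQ} when $\Omega$ has a plurisubharmonic defining function. It is asked there whether pseudoconvexity of $\Omega$ suffices. Case (1) answers this affirmatively for bounded families.

Finally, the passage from convex domains to Reinhardt domains proposed in \cite{DHJQ} gives a real version. Let $X=\{\varrho<0\}\subset U_0\times\mr_x^m$ be a family of bounded domains with $C^2$ boundary over $U_0\subset\mr_s^n$. Let $g$ be a $C^2$ Riemannian metric on the trivial bundle of rank $r$ near $\overline X$. Following Raufi \cite{Rau}, its Nakano form is
$$\Theta^g(b):=-\sum_{A,B}g\big(\partial_B(g^{-1}\partial_Ag)\,b_A,\,b_B\big),\qquad b_A\in\mr^r.$$
Semi-positivity of the marginal $G(s):=\int_{X_s}g(s,x)\,d\lambda(x)$ is the matrix-valued Pr\'ekopa theorem, see \cite{Rau,Cor,DHJQ}.

\begin{thm}\label{thm:convex}
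Assume that the Hessian of $\varrho$ is semi-positive on the tangent spaces of $\partial X$, and that $\Theta^g\ge0$ on $X$. Let $s_0\in U_0$ and $a\in(\mr^r)^n$. Then $\Theta^G(a)\ge0$ at $s_0$. Equality holds if and only if there is $c\in(\mr^r)^m$ such that $b=(a,c)$ satisfies
\begin{gather*}
\sum_A\varrho_Ab_A=0\ \text{ and }\ \sum_{A,B}\varrho_{AB}\,g(b_A,b_B)=0\quad\text{on }\partial X_{s_0},\\
\Theta^g(b)=0\quad\text{on }X_{s_0}.
\end{gather*}
Consequently, $G$ is strictly Nakano positive at $s_0$ for every such $g$ if and only if no fixed nonzero vector of $\mr^{n+m}$ is tangent to $\partial X$, with zero normal curvature, at all points of $\partial X_{s_0}$.
\end{thm}

The Nakano hypothesis cannot be replaced by Griffiths positivity, even over a strictly convex family (Example \ref{ex:griffiths}).

\section{Preliminaries}

This section contains the definitions and the standard facts used in the proofs.

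\subsection{Notations and conventions}

The indices $j,l$ refer to $t$, the indices $p,q$ to $z$, and $A,B$ to both. We write $\partial_A,\dbar_A$ for the complex partial derivatives. Subscripts on $\rho$ and on cut-off functions denote derivatives. The $(1,0)$-part of the Chern connection of $(F,h)$ is $\nabla_A=\partial_A+\Gamma_A$, where $\Gamma_A$ is of class $C^1$, and $\Theta^F_{AB}=[\nabla_A,\dbar_B]$.

Pointwise norms are taken with $h$, and $|u|^2=\sum_j|u_j|^2$. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(D)$ with the metric $h$ at $t_0$. The orthogonal projection onto $E_{t_0}$ is $\Pi$, and $\Pi^\perp=1-\Pi$. Functions on $D$ are regarded as independent of $t$. We identify $\gamma$ with the $(0,1)$-form $\sum_p\gamma_pd\bar z_p$, and for $w=(u,\gamma)$ we put
$$\delta w:=\sum_j\nabla_ju_j+\sum_p\nabla_p\gamma_p .$$

\begin{defn}\label{def:family}
A domain $\Omega\subset U\times\mc^m$ is a \emph{family of bounded domains with $C^2$ boundary} if its fibers are nonempty and connected, $\overline\Omega\to U$ is proper, and $\Omega=\{\rho<0\}$ for a $C^2$ function $\rho$ near $\overline\Omega$ with $d_z\rho\ne0$ on $\partial\Omega$. Closure and boundary are taken in $U\times\mc^m$. Real families are defined in the same way.

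We say that $\Omega$ is \emph{pseudoconvex along $\partial D$} if $L_\rho\ge0$ on the complex tangent space of $\partial\Omega$ at each point of $\{t_0\}\times\partial D$.
\end{defn}

Fix $\mathbf n_1,\dots,\mathbf n_m\in C^1(\overline D)$ with $\sum_p\rho_p\mathbf n_p=1$ near $\partial D$. Every $u\in\cA$ has the $C^1$ lift
$$w^0=(u,\gamma^0),\qquad\gamma^0_p:=-\mathbf n_p\sum_j\rho_ju_j .$$
Correcting by a multiple of $\mathbf n$, we can extend a complex tangent vector $(\xi,\zeta)$ continuously along $\partial D$ without changing $\xi$. Hence $\kappa\colon\partial D\to[-\infty,\infty)$ is upper semi-continuous.

Put $\eta^\eps:=\chi(-\rho/\eps)$. For $t$ close to $t_0$, its support in $z$ lies in a fixed compact subset of $D$. Its derivatives are supported where $\eps\le-\rho\le2\eps$. Since $\partial\rho(w)/\rho\in L^2$ for every lift $w$, dominated convergence gives
\begin{equation}\label{eq:cutoff}
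\|\partial\eta^\eps(w)\|\to0,\qquad \eps^{-2}\int_D|\chi''(-\rho/\eps)|\,|\partial\rho(w)|^2d\lambda\to0 .
\end{equation}

\subsection{Curvature of the direct image}

\begin{lem}\label{lem:integral}
Let $f$ be $C^2$ near $\{t_0\}\times\overline D$. Then $I(t):=\int_{\Omega_t}f\,d\lambda$ is $C^2$ near $t_0$. As $\eps\to0$, the derivatives of order at most two of $\int\eta^\eps f\,d\lambda$ at $t_0$ converge to those of $I$.
\end{lem}

\begin{proof}
Put $I(t,s):=\int_{\{\rho(t,\cdot)<-s\}}f\,d\lambda$. We claim that this is $C^2$ near $(t_0,0)$. By a partition of unity, we may assume that $f$ is supported near a boundary point. In suitable real coordinates the region is then $\{x_1<\psi(t,s,x')\}$ with $\psi\in C^2$. Since $\int_{-\infty}^yf\,dx_1$ is $C^2$ in $(t,y,x')$, the claim follows. Now use $\int\eta^\eps f\,d\lambda=\int\chi'(s)I(t,\eps s)\,ds$.
\end{proof}

Let $w$ be a lift of $u$ and let $v\in E_{t_0}$. The $z$-derivatives of a compactly supported function have integral zero. So, at $t_0$,
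\begin{align*}
\sum_j\partial_j\int\eta^\eps h(u_j,v)\,d\lambda
&=\int\sum_A\partial_A\big(\eta^\eps h(w_A,v)\big)d\lambda\\
&=(\eta^\eps\delta w+\partial\eta^\eps(w),v).
\end{align*}
By \eqref{eq:cutoff} this tends to $(\Pi\delta w,v)$. Thus
$$\nabla^Eu:=\Pi\delta w$$
does not depend on the lift. If $v$ is $C^2$ near $\overline D$, Lemma \ref{lem:integral} gives
\begin{equation}\label{eq:connection}
(\nabla^Eu,v)=\sum_j\partial_j\int_{\Omega_t}h(u_j,v)\,d\lambda\,\Big|_{t_0}.
\end{equation}
So $\nabla^Eu$ is $\sum_j\nabla^E_ju_j$ for the Chern connection of $E$.

For holomorphic sections $u_j$ of any Hermitian holomorphic bundle of finite rank, one has
\begin{equation}\label{eq:standard}
\sum_{j,l}\partial_j\dbar_l\langle u_j,u_l\rangle=\Big|\sum_j\nabla_ju_j\Big|^2-\sum_{j,l}\langle\Theta_{jl}u_j,u_l\rangle .
\end{equation}
As $E$ need not be locally trivial, we take this identity as the definition.

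\begin{defn}\label{def:curv}
For $u\in\cA$, set
$$\Theta(u):=\|\nabla^Eu\|^2-\sum_{j,l}\partial_j\dbar_l\int_{\Omega_t}h(u_j,u_l)\,d\lambda\,\Big|_{t_0}.$$
\end{defn}

By Lemma \ref{lem:integral}, this does not depend on the extension of $u$. It does not depend on $\rho$ or $\chi$, because $\nabla^Eu$ can be computed from any $C^1$ lift. Remark \ref{rem:compare} compares it with earlier definitions.

\subsection{$L^2$-theory on a fiber}

In this subsection $D$ is pseudoconvex. Let $\cV:=\operatorname{Dom}\dbar\cap\operatorname{Dom}\dbar^*$ in the space of $F$-valued $L^2$ forms of type $(0,1)$ on $D$, with the graph norm. Here $\dbar^*\alpha=-\sum_p\nabla_p\alpha_p$.

\begin{lem}[{\cite[Propositions 2.1.1, 2.1.2 and Theorem 2.2.3]{Hor65}}]\label{lem:hormander}\
\begin{itemize}
\item[(1)] A form $\alpha\in C^1(\overline D)$ lies in $\cV$ if and only if $\sum_p\rho_p\alpha_p=0$ on $\partial D$. Such forms are dense in $\cV$.
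\item[(2)] $\sum_{p,q}\|\dbar_q\alpha_p\|^2\le C\|\alpha\|_{\cV}^2$ for all $\alpha\in\cV$.
\item[(3)] Every $\dbar$-closed $L^2$ form of type $(0,1)$ or $(0,2)$ is $\dbar$ of an $L^2$ form.
\end{itemize}
\end{lem}

These facts are stated in \cite{Hor65} for scalar forms, and they apply componentwise to a constant metric. Passing to $h$ replaces all norms by equivalent ones. It does not change $\cV$, since $\operatorname{Dom}\dbar^*$ is stable under multiplication by $C^1(\overline D)$.

\begin{lem}\label{lem:lifts}
The lifts of $u$ are exactly the fields $(u,\gamma^0+\alpha)$ with $\alpha\in\cV$. In particular, the set of lifts does not depend on $\rho$.
\end{lem}

\begin{proof}
By linearity we may take $u=0$. Put $\tau:=\sum_p\rho_p\alpha_p$. If $\alpha\in\cV\cap C^1(\overline D)$, then $\tau\in W_0^{1,2}(D)$. On this space the $L^2$ norms of $d\tau$ and $\dbar\tau$ are comparable, by integration by parts. Hardy's inequality and Lemma \ref{lem:hormander}(2) therefore give
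$$\|\tau/\rho\|\le C_1\|d\tau\|\le C_2\|\dbar\tau\|\le C_3\|\alpha\|_\cV .$$
By density, $(0,\alpha)$ is a lift for every $\alpha\in\cV$.

Conversely, let $(0,\alpha)$ be a lift. Then $\dbar\alpha\in L^2$. The form $\eta^\eps\alpha$ has compact support and $L^2$ divergence, so it lies in $\operatorname{Dom}\dbar^*$. It converges to $\alpha$, and $\dbar^*(\eta^\eps\alpha)$ converges in $L^2$ by \eqref{eq:cutoff}. Since $\dbar^*$ is closed, $\alpha\in\cV$.
\end{proof}

\subsection{Circular domains}\label{sec:circ}

We use two classical facts, for which see \cite{JP}. First, a pseudoconvex circular domain containing $0$ is balanced, that is, stable under $z\mapsto\zeta z$ for $|\zeta|\le1$. Second, if a pseudoconvex domain over $U$ has balanced fibers with Minkowski functions $\mu(t,\cdot)$, then $\log\mu$ is plurisubharmonic on $U\times\mc^m$.

We also need a local transversality statement. For a global one, see \cite{HJ}.

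\begin{lem}\label{lem:transversal}
Let $W\subset\mc^n\times\mc^m$, $n\ge0$, be an open set with balanced fibers. Suppose that $\partial W$ is $C^2$ and strictly pseudoconvex near $(t_0,z_0)\in\partial W$, where $z_0\neq0$, with local defining function $\rho$. Then $R\rho(t_0,z_0)>0$.
\end{lem}

\begin{proof}
Near $(0,0)$, the function $\psi(y,\theta):=\rho(t_0,e^{y+i\theta}z_0)$ vanishes for $y=0$ and is nonpositive for $y\le0$. So $R\rho(t_0,z_0)=\psi_y(0,0)/2\ge0$. If this number were zero, $(0,z_0)$ would be a nonzero complex tangent vector with $L_\rho(0,z_0)=\psi_{yy}(0,0)/4\le0$. This is impossible.
\end{proof}

\section{The proof of Theorem \ref{thm:formula}}

Let $Q(w)$ denote the expression in braces in \eqref{eq:formula}. The key step is to compute the difference $Q(w)-\Theta(u)$.

\begin{lem}\label{lem:key}
For every lift $w=(u,\gamma)$ of $u\in\cA$, the limit $\cB(w)$ exists, and
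\begin{equation}\label{eq:key}
Q(w)=\Theta(u)+\|\Pi^\perp\delta w\|^2+\|\dbar\gamma\|^2,
\end{equation}
where $|\dbar\gamma|^2=\sum_{p<q}|\dbar_p\gamma_q-\dbar_q\gamma_p|^2$.
\end{lem}

\begin{proof}
Suppose first that $\gamma$ is smooth in $D$. Put
\begin{gather*}
f:=\sum_j\nabla_ju_j,\qquad f':=\sum_p\nabla_p\gamma_p,\\
S:=\sum_{p,q}h(\dbar_q\gamma_p,\dbar_p\gamma_q)=\sum_{p,q}|\dbar_q\gamma_p|^2-|\dbar\gamma|^2 .
\end{gather*}
From $\Theta^F_{AB}=[\nabla_A,\dbar_B]$ and $\dbar_Bu_j=0$ we get
\begin{align*}
\sum_{j,l}\partial_j\dbar_lh(u_j,u_l)&=|f|^2-\sum_{j,l}h(\Theta^F_{jl}u_j,u_l),\\
\sum_q\dbar_qh(f,\gamma_q)&=h(f,f')-\sum_{j,q}h(\Theta^F_{jq}u_j,\gamma_q),\\
\sum_q\dbar_qh(f',\gamma_q)-\sum_{p,q}\partial_ph(\dbar_q\gamma_p,\gamma_q)&=|f'|^2-\sum_{p,q}h(\Theta^F_{pq}\gamma_p,\gamma_q)-S .
\end{align*}
Add the first line, twice the real part of the second, and the third. The result is
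\begin{equation}\label{eq:pointwise}
\sum_{j,l}\partial_j\dbar_lh(u_j,u_l)+(\text{a divergence in }z)=|\delta w|^2-\Theta^F(w)-S .
\end{equation}

Now apply \eqref{eq:pointwise} to the metric $\eta h$, where $\eta(t,z)>0$ is $C^2$. The connection and curvature become
$$\nabla_A+\frac{\eta_A}{\eta},\qquad\Theta^F_{AB}-\frac{\eta_{A\bar B}}{\eta}+\frac{\eta_A\eta_{\bar B}}{\eta^2}.$$
The two terms $|\partial\eta(w)|^2/\eta$ cancel, and the right side becomes
$$\eta\big(|\delta w|^2-\Theta^F(w)-S\big)+2\re h(\delta w,\partial\eta(w))+L_\eta(w).$$
This is linear in $\eta$. So is each term on the left; for instance $h(f,\gamma_q)$ becomes $h(\eta f+\sum_j\eta_ju_j,\gamma_q)$. Hence the identity holds for every real $C^2$ function $\eta$. Take $\eta=\eta^\eps$ and integrate over $D$. The divergence drops out, and at $t_0$ we obtain
\begin{equation}\label{eq:integrated}
\begin{split}
\sum_{j,l}\partial_j\dbar_l\int\eta^\eps h(u_j,u_l)\,d\lambda
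={}&\int_D\eta^\eps\big(|\delta w|^2-\Theta^F(w)-S\big)d\lambda\\
&+2\re(\delta w,\partial\eta^\eps(w))+\int_DL_{\eta^\eps}(w)\,d\lambda .
\end{split}
\end{equation}
For a general lift, $\gamma\in W^{1,2}_{\rm loc}(D)$, because all $\dbar_q\gamma_p$ lie in $L^2$. Formula \eqref{eq:integrated} involves only first derivatives of $\gamma$ on a compact set. By mollification it holds for every lift.

Finally,
$$L_{\eta^\eps}(w)=-\eps^{-1}\chi'(-\rho/\eps)L_\rho(w)+\eps^{-2}\chi''(-\rho/\eps)|\partial\rho(w)|^2 .$$
Let $\eps\to0$ in \eqref{eq:integrated}, using \eqref{eq:cutoff} and Lemma \ref{lem:integral}. All terms other than the one defining $\cB(w)$ converge. So $\cB(w)$ exists, and
$$\sum_{j,l}\partial_j\dbar_l\int_{\Omega_t}h(u_j,u_l)\,d\lambda\,\Big|_{t_0}=\|\delta w\|^2-Q(w)+\|\dbar\gamma\|^2 .$$
Since $\nabla^Eu=\Pi\delta w$, this is \eqref{eq:key}.
\end{proof}

\begin{rem}\label{rem:compare}
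Let $V_j$ be vector fields tangent to $\partial\Omega$ that project to $\partial/\partial t_j$. For the lift $w=\sum_jV_j\otimes u_j$, identity \eqref{eq:key} is the curvature formula of \cite[Theorem 1.3]{Qin}, summed over the base indices; see also \cite{Wang17,Upa}. So Definition \ref{def:curv} agrees with the curvature in \cite{Qin} whenever the latter is defined.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
By \eqref{eq:key}, it suffices to show that exactly one lift satisfies
\begin{equation}\label{eq:euler}
\dbar\gamma=0,\qquad\Pi^\perp\delta w=0 .
\end{equation}
We argue as in \cite[Lemma 2.1]{Ber11}. By Lemma \ref{lem:hormander}(3), there is a $(0,1)$-form $\alpha'\perp\ker\dbar$ with $\dbar\alpha'=-\dbar\gamma^0$. It is orthogonal to the range of $\dbar$, so $\alpha'\in\cV$ and $\dbar^*\alpha'=0$.

By the same lemma, $\dbar$ has closed range on functions. Hence the range of $\dbar^*$ is $E_{t_0}^\perp$. Choose $\alpha''\perp\ker\dbar^*$ with $\dbar^*\alpha''=\Pi^\perp\delta w^0$. Then $\alpha''$ lies in the range of $\dbar$, so $\alpha''\in\cV$ and $\dbar\alpha''=0$.

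By Lemma \ref{lem:lifts}, $w=(u,\gamma^0+\alpha'+\alpha'')$ is a lift. It has $\dbar\gamma=0$ and $\delta w=\delta w^0-\dbar^*\alpha''=\Pi\delta w^0$, so it satisfies \eqref{eq:euler}.

Let $\alpha\in\cV$ be the difference of two solutions. Then $\dbar^*\alpha$ lies in both $E_{t_0}$ and $E_{t_0}^\perp$, so it vanishes. Also $\dbar\alpha=0$, so $\alpha=\dbar v$ with $v\in L^2$. Thus $\|\alpha\|^2=(v,\dbar^*\alpha)=0$.
\end{proof}

\section{The proofs of Theorems \ref{thm:main} and \ref{thm:circular}}

The minimizing lift may have no boundary values. We first check that its boundary term still satisfies the expected bound.

\begin{lem}\label{lem:boundary}
If $D$ is pseudoconvex, then $\cB(w)\ge\int_{\partial D}\kappa|u|^2d\sigma$ for every lift $w$ of $u$.
\end{lem}

\begin{proof}
Suppose first that $w\in C^1(\overline D)$. At a point of $\partial D$, expand $w$ in an $h$-orthonormal basis of $\mc^r$. Each of the $r$ components is a complex tangent vector of $\partial\Omega$, and $L_\rho(w)$ is the sum of their Levi forms. Hence $L_\rho(w)\ge\kappa|u|^2$, and we integrate.

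In general, Lemmas \ref{lem:hormander} and \ref{lem:lifts} give $C^1$ lifts $w^\nu$ of the same $u$ such that $\gamma^\nu$, $\dbar_q\gamma^\nu_p$ and $\delta w^\nu$ converge in $L^2$ to $\gamma$, $\dbar_q\gamma_p$ and $\delta w$. All terms of \eqref{eq:key} other than $\cB$ then converge. So $\cB(w^\nu)\to\cB(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Restricting the Levi form to vectors with $\xi=0$ shows that $D$ is pseudoconvex. We have $\kappa\ge0$. By Lemma \ref{lem:boundary}, all three terms of $Q(w)$ are nonnegative, and \eqref{eq:lower} follows from Theorem \ref{thm:formula}. Since the minimum is attained, $\Theta(u)=0$ if and only if all three terms vanish for some lift. This is the stated criterion.

Now let $\Theta(u)=0$. If $F$ is strictly Nakano positive at a point of $D$, then $\Theta^F(w)=0$ forces $u=0$ near that point, so $u\equiv0$. If $\Omega$ is strictly pseudoconvex at $(t_0,z_0)$, then $\kappa>0$ near $z_0$. By \eqref{eq:lower}, $u=0$ on $\partial D$ near $z_0$. Extend $u$ by zero to a small ball around $z_0$. The extension is continuous, and it is holomorphic by Rad\'o's theorem. Since it vanishes on an open set and $D$ is connected, $u\equiv0$.
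\end{proof}

To treat the two symmetric cases together, let $K$ be the group $\mathbb S^1$ or $\mathbb T^m$, acting by matrices $T=\operatorname{diag}(T_1,\dots,T_m)$. Let $E'$ be $E^k$ or $E^\beta$, and let $\theta(T)$ be $T_1^k$ or $T^\beta$, respectively. By Taylor or Laurent expansion, the fiber of $E'$ consists of all holomorphic $v$ on $D$ with $v(Tz)=\theta(T)v(z)$ for $T\in K$.

\begin{lem}\label{lem:symmetry}
Let $D$ be pseudoconvex and $u_1,\dots,u_n\in E'_{t_0}$. Then the minimizing lift satisfies
\begin{equation}\label{eq:equivariant}
\gamma_p(Tz)=\theta(T)\,T_p\,\gamma_p(z),\qquad T\in K,
\end{equation}
and $\Theta(u)$ is the value at $u$ of the Nakano form of $E'$.
\end{lem}

\begin{proof}
Put $\gamma^T_p(z):=\theta(T)^{-1}\overline{T_p}\,\gamma_p(Tz)$. Then $w^T=(u,\gamma^T)$ is a lift of $u$ with respect to the defining function $\rho(t,Tz)$. It is therefore a lift by Lemma \ref{lem:lifts}. As a form, $\gamma^T=\theta(T)^{-1}T^*\gamma$. By invariance of $h$,
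$$\delta w^T(z)=\theta(T)^{-1}(\delta w)(Tz).$$
So $w^T$ also solves \eqref{eq:euler}, and $w^T=w$ by uniqueness. This proves \eqref{eq:equivariant}. It also shows that the holomorphic function $\nabla^Eu=\delta w$ belongs to $E'_{t_0}$. By \eqref{eq:connection}, it equals $\sum_j\nabla^{E'}_ju_j$. Now compare Definition \ref{def:curv} with \eqref{eq:standard} for $E'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circular}]
The first assertion is part of Lemma \ref{lem:symmetry}. Let $u_j\in E'_{t_0}$ and $\Theta(u)=0$. The minimizing lift $w$ is then holomorphic. By \eqref{eq:equivariant}, $\gamma_p\in\mathrm P^{k+1}\otimes\mc^r$ in the circular case, and $\gamma_p\in z^\beta z_p\mc^r$ in the Reinhardt case. In particular $w$ is smooth on $\overline D$. Hence $\partial\rho(w)=0$ on $\partial D$, and $\cB(w)=0$ says that the nonnegative continuous function $L_\rho(w)$ vanishes on $\partial D$. So $w$ satisfies \eqref{eq:null}.

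Conversely, a polynomial solution $w$ of \eqref{eq:null} is a lift with $Q(w)=0$. Then $\Theta(u)=0$, and $w$ is the unique minimizer for $u$. This proves (1). For (2), note also that $z^\beta\ne0$ on dense subsets of $D$ and of $\partial D$, so this factor can be cancelled in \eqref{eq:null}.
\end{proof}

\begin{rem}\label{rem:scalar}
Let $N_z$ be the null space of the Levi form of $\partial\Omega$ at $(t_0,z)$. Expansion in an orthonormal basis shows that the two boundary conditions in \eqref{eq:null} mean $w(z)\in N_z\otimes\mc^r$. So each standard component of $w$ solves \eqref{eq:null} for the line bundle with $h=1$. Therefore $E^k$ is strictly Nakano positive at $t_0$ for every invariant Nakano semi-positive $F$ if and only if it is so for this line bundle. The same holds for $E^\beta$.
\end{rem}

\begin{exa}\label{ex:threshold}
Let $n=r=1$, $m=2$, $h=1$ and $d\ge1$. Put
$$\Phi(t,z):=(z_1^d+tz_2^d,\ z_2^d),\qquad\rho:=|\Phi|^2-1 .$$
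Then $L_\rho(w)=|\partial\Phi(w)|^2$. For polynomial $w$, condition \eqref{eq:null} is equivalent to $\partial\Phi(w)\equiv0$, that is,
$$\gamma_2=0,\qquad z_2^du+d\,z_1^{d-1}\gamma_1=0 .$$
So the null space for $E^k$ consists of the multiples of $z_1^{d-1}$ in $\mathrm P^k$. At every $t$, the bundle $E^k$ is strictly positive exactly when $k<d-1$.
\end{exa}

\section{The proof of Theorem \ref{thm:converse}}

The lower bounds come from Lemma \ref{lem:boundary}. For the upper bounds we insert concentrated lifts into \eqref{eq:formula}.

\begin{proof}
For a unit vector $\xi\in\mc^n$ and $z\in\partial D$, put
$$\kappa_\xi(z):=\min\{L_\rho(\xi,\zeta)\,|\ \partial\rho(\xi,\zeta)=0\}.$$
Since $D$ is strictly pseudoconvex, the minimum is attained at a unique $\zeta$, which depends continuously on $(\xi,z)$. Thus $\kappa=\min_\xi\kappa_\xi$ is continuous. Moreover, $\kappa(z)>0$ exactly when $\Omega$ is strictly pseudoconvex at $(t_0,z)$. So the last assertion follows from (1) and (2).

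Theorem \ref{thm:formula} and Lemma \ref{lem:boundary} give
\begin{equation}\label{eq:below}
\Theta(u)\ge\int_{\partial D}\kappa|u|^2d\sigma ,
\end{equation}
whatever the sign of $\kappa$.

Fix $\xi$ and $\eps>0$. Approximate the minimizer $\zeta(z)$ uniformly on $\partial D$ by a smooth map $v'$, and put $v:=v'-\partial\rho(\xi,v')\mathbf n$. The field $V=(\xi,v)$ is $C^1$ on $\overline D$ and satisfies $\partial\rho(V)=0$ on $\partial D$. If the approximation is close enough, then $L_\rho(V)\le\kappa_\xi+\eps$ on $\partial D$.

Fix $0\ne e\in\mc^r$. For a scalar function $f$ holomorphic near $\overline D$, the tuple $u_f:=f\xi\otimes e$ has the lift $fV\otimes e$. As $\dbar f=0$, Theorem \ref{thm:formula} gives
\begin{equation}\label{eq:above}
\Theta(u_f)\le\int_{\partial D}(\kappa_\xi+\eps)|u_f|^2d\sigma+C_\eps\|u_f\|^2,
\end{equation}
with $C_\eps$ independent of $f$.

Every $z_0\in\partial D$ has a peak function \cite[Chapter VI, \S1]{Ran}. This is a function $f$, holomorphic near $\overline D$, with $f(z_0)=1$ and $|f|<1$ on $\overline D\setminus\{z_0\}$.

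\smallskip
(1) Choose $z_0$ and $\xi$ with $\kappa_\xi(z_0)=\min\kappa$, and let $f$ peak at $z_0$. Put $J_N:=\int_{\partial D}|f|^{2N}dS$. Then $J_N^{1/N}\to1$, while $|f|^{2N}$ decays geometrically on $\overline D$ outside any neighborhood of $z_0$. So the normalized measures $|u_{f^N}|^2d\sigma$ converge to the point mass at $z_0$.

Let $\nu$ be the outer unit normal at $z_0$. By Hopf's lemma, $\partial_\nu|f|^2\ge c|f|^2$ on a ball around $z_0$, for some $c>0$. Take a cut-off function $0\le\psi\le1$, supported in this ball and equal to $1$ near $z_0$. Integration by parts gives
$$cN\int_D\psi|f|^{2N}d\lambda\le\int_D\psi\,\partial_\nu|f|^{2N}d\lambda\le J_N+o(J_N).$$
Hence $\|u_{f^N}\|^2=o(J_N)$. By \eqref{eq:above}, the infimum in (1) is at most $\min\kappa+\eps$. Together with \eqref{eq:below}, this proves (1).

\smallskip
(2) Lemma \ref{lem:transversal}, applied to $D$, gives $R\rho>0$ on $\partial D$. Put $\kappa_0:=\min(\kappa/R\rho)$. For $u_j\in\mathrm P^k\otimes\mc^r$, the divergence theorem and Euler's identity give
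\begin{equation}\label{eq:rellich}
\int_{\partial D}R\rho\,|u|^2d\sigma=\int_D\sum_p\partial_p(z_p|u|^2)\,d\lambda=(k+m+O(1))\|u\|^2 .
\end{equation}
The error comes from the derivatives of $h$ and is uniform in $k$ and $u$. By Lemma \ref{lem:symmetry}, \eqref{eq:below} and \eqref{eq:rellich}, $\liminf\lambda_k/k\ge\kappa_0$.

Choose $z_0$ and $\xi$ with $\kappa_\xi(z_0)=\kappa_0R\rho(z_0)$. The function $\kappa_\xi/R\rho$ does not depend on the defining function, so it is $\mathbb S^1$-invariant. Hence
$$W:=\{z\in\partial D\,|\ \kappa_\xi(z)<(\kappa_0+\eps)R\rho(z)\}$$
is an invariant open neighborhood of $z_0$ in $\partial D$. We claim that some homogeneous polynomial $H$ of degree $d\ge1$ satisfies $|H(z_0)|=1$ and $|H|<1$ on $\partial D\setminus W$.

This is clear if $W=\partial D$. Otherwise, since $\overline D$ is balanced, a peak function at $z_0$ is a uniform limit of polynomials on $\overline D$. So there is a polynomial $P$ with $P(z_0)=1$ and $|P|\le\vartheta<1$ on $\partial D\setminus W$. By averaging over $\mathbb S^1$, each homogeneous part of $P^N$ is bounded by $\vartheta^N$ on $\partial D\setminus W$. One of these parts has modulus at least $1/(N\deg P+1)$ at $z_0$. For large $N$ this part is nonconstant, and a multiple of it proves the claim.

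Let $\ell$ be a linear form with $\ell(z_0)\ne0$. Write $k=Nd+k'$ with $0\le k'<d$, and put $f_k:=H^N\ell^{k'}\in\mathrm P^k$. The proportion of the mass of $|u_{f_k}|^2d\sigma$ outside $W$ tends to zero. By \eqref{eq:above} and \eqref{eq:rellich},
$$\limsup_{k\to\infty}\frac{\lambda_k}{k}\le\kappa_0+\eps+\frac{\eps}{\min R\rho}.$$
Letting $\eps\to0$ proves (2).
\end{proof}

The next example shows that linear growth of $\lambda_k$ cannot be replaced by a positive lower bound.

\begin{exa}\label{ex:ball}
Let $m=n\ge2$, $r=1$ and $h=1$. Let $U$ be the unit ball, and put
$$\rho(t,z):=|z|^2+\frac{|\langle z,t\rangle|^2}{1-|t|^2}-1 .$$
The fibers are ellipsoids. Up to a constant, $(\rho+1)/(1-|t|^2)$ is the Bergman metric of $U$ at $t$, evaluated on $z$. For $\Psi\in\operatorname{Aut}(U)$ we have $1-|\Psi(t)|^2=(1-|t|^2)/|J(t)|^2$, with $J$ holomorphic and nowhere zero. Hence
$$(t,z)\mapsto(\Psi(t),J(t)\Psi'(t)z)$$
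preserves $\rho$. Pulling back the forms $u\,dz_1\wedge\dots\wedge dz_m$ by this map gives a holomorphic isometry of each $E^k$. It therefore suffices to compute at $t_0=0$.

There $D$ is the unit ball, the $t$-derivatives $\rho_j$ vanish, and
$$L_\rho(w)=\Big|\sum_j\bar z_ju_j\Big|^2+\sum_p|\gamma_p|^2 .$$
So $\Omega$ is pseudoconvex. Since $n\ge2$, it is strictly pseudoconvex at no boundary point. The lift $\gamma=0$ satisfies \eqref{eq:euler}, so it is the minimizer. Put $\operatorname{div}u:=\sum_j\partial u_j/\partial z_j$. Two integrations by parts give
\begin{align*}
\Theta(u)=\int_{\partial D}\Big|\sum_j\bar z_ju_j\Big|^2d\sigma
&=\|u\|^2+\int_D(\operatorname{div}u)\sum_lz_l\bar u_l\,d\lambda\\
&=\|u\|^2+\int_D(1-|z|^2)|\operatorname{div}u|^2d\lambda .
\end{align*}
Thus every $E^k$ is strictly Nakano positive on $U$. Taking $u=(z_2^k,0,\dots,0)$ shows that $\lambda_k=1$ at the origin for all $k$.
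\end{exa}

\begin{rem}\label{rem:dilation}
Let $D$ be any bounded circular domain containing $0$, let $\Omega_t=e^{-|t|^2/2}D$, and let $h=1$. The metric of $E^k$ is $e^{-(k+m)|t|^2}$ times a constant metric, so $\lambda_k=k+m$ regardless of the shape of $D$. Hence strict pseudoconvexity of the fiber has to be assumed in the last assertion of Theorem \ref{thm:converse}.
\end{rem}

\section{The proof of Theorem \ref{thm:rough}}

We exhaust $\Omega$ by smooth families, for which Theorem \ref{thm:formula} gives a uniform bound.

\begin{proof}
Put $\phi:=\log\mu^2$, with $\mu$ as in \S\ref{sec:circ}. Then $\Omega=\{\phi<0\}$, the function $\phi$ is plurisubharmonic, and
$$\phi(t,\zeta z)=\phi(t,z)+\log|\zeta|^2 .$$
Moreover, $\phi-\log|z|^2$ is bounded for $t$ near $t_0$. Let $\omega$ be a smooth radial probability density supported in the unit ball of $\mc^n\times\mc^{m\times m}$. For large $\nu$ and $t$ near $t_0$, set
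$$\phi_\nu(t,z):=\frac1\nu+\int\phi\Big(t+\frac s\nu,\ z+\frac{Mz}\nu\Big)\,\omega(s,M)\,d\lambda(s,M).$$
These functions are plurisubharmonic and have the same homogeneity as $\phi$. They decrease to $\phi$, since $\phi(t+s,z+Mz)$ is plurisubharmonic in $(s,M)$. They are smooth for $z\ne0$, being convolutions on the group $\mc^n\times GL_m(\mc)$, which acts transitively there. Also $\sum_pz_p\partial_p\phi_\nu=1$.

Hence $\Omega^\nu:=\{\phi_\nu<0\}$ is a pseudoconvex family of circular domains with smooth boundary, and its closure lies in $\Omega$. We use a defining function equal to $\phi_\nu$ near the boundary. The families $\Omega^\nu$ increase to $\Omega$ over a neighborhood of $t_0$. So the corresponding $C^2$ metrics on $E^k$ increase to the given one. Let $\Theta_\nu$ be their Nakano forms, and let $|\cdot|_0$ be the Euclidean norm.

All norms on $\mathrm P^k\otimes\mc^r$ are equivalent. It therefore suffices to find $c_1>0$ and a nonempty bounded open set $O\subset\mc^m$ such that
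\begin{equation}\label{eq:uniform}
\Theta_\nu(u)\ge c_1\int_O|u|_0^2\,d\lambda
\end{equation}
for all large $\nu$ and all $t$ in a fixed neighborhood of $t_0$.

In case (1), there is a product $U'\times O\Subset\Omega$, with $t_0\in U'$, on which $\Theta^F(w)\ge c_1|w|_0^2$. It lies in $\Omega^\nu$ for large $\nu$. The three terms in \eqref{eq:formula} are nonnegative, and the first gives \eqref{eq:uniform}.

In case (2), let $(t_0,z_0)$ be the given point and $\rho$ a local defining function. By Lemma \ref{lem:transversal}, the equation $\rho(t,e^{-y/2}z)=0$ has a unique small solution $y(t,z)$ near $(t_0,z_0)$, of class $C^2$. Since the fibers are balanced, $y=\phi$. So $\phi$ is a $C^2$ local defining function, and its level sets are uniformly strictly pseudoconvex near $(t_0,z_0)$.

The identity $\sum_pz_p\partial_p\phi=1$ shows that $(0,z)$ lies in the kernel of the complex Hessian of $\phi$. Any vector $(\xi,\zeta)$ becomes complex tangent to the level set after subtracting a multiple of $(0,z)$. Hence $L_\phi(\xi,\zeta)\ge c_2|\xi|^2$ near $(t_0,z_0)$, for some $c_2>0$. By homogeneity, $\phi-c_2|t|^2$ is plurisubharmonic on $U'\times\Lambda$, where $U'$ is a neighborhood of $t_0$ and $\Lambda$ is a nonempty open $\mc^*$-invariant cone. After shrinking $U'$ and $\Lambda$, the same holds for $\phi_\nu$ for all large $\nu$.

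Thus the function $\kappa$ of $\Omega^\nu$ is at least $c_2$ on $\partial\Omega_t^\nu\cap\Lambda$. By \eqref{eq:lower},
$$\Theta_\nu(u)\ge c_3\int_{\partial\Omega^\nu_t\cap\Lambda}|u|_0^2\,d\sigma=c_3(k+m)\int_{\Omega^\nu_t\cap\Lambda}|u|_0^2\,d\lambda ,$$
with $c_3>0$ independent of $\nu$ and $t$. The equality follows from the coarea formula, because the integral of $|u|_0^2$ over $\{\phi_\nu(t,\cdot)<y\}\cap\Lambda$ is proportional to $e^{(k+m)y}$. All the $\Omega_t^\nu$ contain a fixed ball around $0$. Its intersection with $\Lambda$ serves as $O$ in \eqref{eq:uniform}.
\end{proof}

\section{The proof of Theorem \ref{thm:convex}}

We pass to Reinhardt domains as in \cite{DHJQ}, and apply Theorem \ref{thm:circular}.

\begin{proof}
For $t\in\mc^n$ and $z\in(\mc^*)^m$, put $s_j:=t_j+\bar t_j$ and $x_p:=\log|z_p|^2$. Extend $g$ to a Hermitian metric on $\mc^r$, and set
$$\rho(t,z):=\varrho(s,x),\qquad h(t,z):=\frac{g(s,x)}{|z_1\cdots z_m|^2}.$$
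Then $\Omega=\{\rho<0\}$ is a family of bounded Reinhardt domains with $C^2$ boundary. In polar coordinates, the metric of $E^\beta$ for $\beta=0$ is seen to be $\pi^mG(s)$.

On functions of $(s,x)$, the operators $\partial_j$ and $\dbar_j$ both act as $\partial/\partial s_j$. The operators $z_p\partial_p$ and $\bar z_p\dbar_p$ both act as $\partial/\partial x_p$. Also $\log|z_1\cdots z_m|^2$ is pluriharmonic. So for $w=(a,c_1z_1,\dots,c_mz_m)$ and $b=(a,c)$,
\begin{gather*}
\partial\rho(w)=\sum_A\varrho_Ab_A,\qquad
L_\rho(w)=\frac{\sum_{A,B}\varrho_{AB}\,g(b_A,b_B)}{|z_1\cdots z_m|^2},\\
\Theta^F(w)=\frac{\Theta^g(b)}{|z_1\cdots z_m|^2}.
\end{gather*}
In the same way, the Nakano form of $E^0$ is $\pi^m\Theta^G$.

All these quadratic forms are Hermitian extensions of real symmetric forms. The value of each at a complex vector is therefore the sum of its values at the real and imaginary parts. It follows that $\Omega$ is pseudoconvex along the boundary of each fiber and that $h$ is Nakano semi-positive. It also follows that if $b$ gives a solution of \eqref{eq:null}, then so does $\re b$. Theorems \ref{thm:main} and \ref{thm:circular}(2) now give the inequality and its equality case.

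Suppose that $b\ne0$ satisfies the two boundary conditions. As in Remark \ref{rem:scalar}, any nonzero standard component of $b$ is a vector of $\mr^{n+m}$ that is tangent to $\partial X$, with zero normal curvature, along $\partial X_{s_0}$. Conversely, such a vector satisfies all three conditions for $r=1$ and $g=1$. Its $\mr^n$-part is nonzero, by the injectivity in Theorem \ref{thm:circular}(2). This proves the last assertion.
\end{proof}

\begin{exa}\label{ex:griffiths}
Let $n=m=1$, $r=2$ and $\eps>0$. For $s$ near $0$, consider the strictly convex family $X=\{x^2+\eps s^2<1\}$ and the metric
$$g(s,x):=e^{-x^2/2-\eps s^2}\exp\begin{pmatrix}0&sx/4\\ sx/4&-s^2/2\end{pmatrix}.$$
At $s=0$, for a decomposable tensor $b=(\xi v,\zeta v)$ with $\xi,\zeta\in\mr$ and $v\in\mr^2$, one finds
$$e^{x^2/2}\,\Theta^g(b)=2\eps\xi^2|v|^2+\xi^2v_2^2+\zeta^2|v|^2-\xi\zeta v_1v_2 ,$$
where $|v|$ is the Euclidean norm. This is positive for $b\ne0$. So $g$ is strictly Griffiths positive near $\{0\}\times[-1,1]$.

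The substitution $x\mapsto-x$ shows that $G$ is even, so $G'(0)=0$. The $(1,1)$-entry of the matrix exponential is $1+s^2x^2/32+O(s^3)$. Hence, at $s=0$ and for $a=(1,0)$,
$$\Theta^G(a)=-G_{11}''(0)=-\frac1{16}\int_{-1}^1x^2e^{-x^2/2}dx+O(\eps).$$
This is negative for small $\eps$, so $G$ is not even semi-positive.
\end{exa}

\end{document}
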